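\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem*{IntroTheorem}{Theorem}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\parref}[1]{\textbf{\ref{#1}}}
\newcommand{\para}[1]{\subsection{#1}\textbf{---}\;}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{Unirationality of hypersurfaces with few variables in each monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Among hypersurfaces of degree \(d\) in projective \(n\)-space whose monomials
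each involve at most \(w\) variables, the general one is shown to be unirational
in characteristic \(0\) once \(n \geq d^{(w+2)2^{w-1}d}\). For fixed \(w\) this
is singly exponential in the degree, whereas the bounds available for arbitrary
hypersurfaces are doubly exponential.
\end{abstract}
\maketitle

\section*{Introduction}
A smooth hypersurface of degree \(d\) in \(\PP^n\) over an algebraically closed
field \(\kk\) of characteristic \(0\) is unirational when \(n\) is large enough.
This goes back to Morin and Predonzan \cite{Morin, Predonzan} for general
hypersurfaces, see also \cite{PS}, and to Harris, Mazur, and Pandharipande
\cite{HMP} for all smooth ones. The best published bounds are doubly
exponential: Beheshti and Riedl \cite{BR} require \(n \geq 2^{d!}\) for smooth
hypersurfaces, and Cheng \cite{Cheng} requires \(n \geq 2^{(d-1)2^{d-5}}\) for
general ones of degree \(d \geq 6\). As Cheng points out, this is still one
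exponential away from the range in which Birch \cite{Birch} establishes the
Hasse principle.

This article shows that the second exponential can be charged to the number of
distinct variables in a monomial, rather than to its degree. Call this number
the \emph{width} of the monomial, and say that a polynomial has width at most
\(w\) if each of its monomials does. Forms of width \(1\) are diagonal, and every
form of degree \(d\) has width at most \(d\).

\begin{IntroTheorem}
Let \(d \geq 3\) and \(1 \leq w \leq d\). The hypersurface in \(\PP^n\) defined
by a general form of degree \(d\) and width at most \(w\) is unirational
provided that
\[
n \geq m(d,w) \coloneqq d^{(w+2)2^{w-1}d}.
\]
\end{IntroTheorem}

This is a case of \parref{projective}, and follows from the affine statement
\parref{affine}, which allows arbitrary lower order terms of width at most
\(w\) over any extension of \(\kk\). Consequently the condition on width is only
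needed in \(m(d,w)\) of the variables. For every fixed \(w\) and with \(n\) still
singly exponential in \(d\), one may therefore discard a proportion at most
\(n^{-w}\) of all monomials so that a general combination of the remaining ones
defines a smooth unirational hypersurface. For sufficiently sparse equations,
generality can be dropped: by \parref{sparse}, every smooth hypersurface of
degree \(d \geq 4\) with at most \(n^2/(2d^28^d)\) monomials is unirational.

The hypersurfaces in the Theorem are special when \(w < d\), so the bound of
\cite{Cheng} does not apply to them, and the best published bound known to me
is \(2^{d!}\). For fixed \(w\), the new bound is \(2^{O(d \log d)}\), to be
compared with \(2^{O(d)}\) in Birch's theorem. The result does fall short of a
singly exponential bound for the general hypersurface of degree \(d\). That is
the case \(w = d\), where the Theorem gives a doubly exponential bound weaker
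than that of \cite{Cheng}.

The construction has two stages. The first is an affine version of Cheng's
penultimate tangent construction, and is close to Sylvester's method of
obliteration \cite{Sylvester}: an equation is solved by moving along a line on
which it is linear, at the price of adjoining derivatives of all the equations
along that line. The number of equations roughly squares each time the degree
drops, which produces the double exponential. Here the successive directions
are supported on disjoint sets of variables, and equations are ordered by the
number of distinct directions they involve, rather than by degree. The first
stage then stops after \(w\) squarings, leaving equations whose degree may
still be close to \(d\), but in which the variables have separated. The second
stage solves these with no further squaring, by translating nested groups of
variables. The idea behind it is the one that underlies Prouhet's equal sums of
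like powers \cite{Prouhet}: translation does not change the leading term of a
polynomial. Both stages are in \S\parref{section-construction}.

Dominance is proved in \S\parref{section-bounds} by restricting to one explicit
form. This step is an elementary analogue, for bounded width, of the
universality of forms of high strength \cite{KZ}; see \cite{ER} for the
connection between strength and unirationality. In the neighbouring problem of
resolvent degree, Reichstein and Scavia \cite{RS} use the special shape of power
sums, in a different way, to replace a factorial bound by a quadratic one.

\section{Unirationality construction}\label{section-construction}
The outcome of this section is the criterion \parref{criterion}. The field
\(\kk\) is algebraically closed of characteristic \(0\), and \(d \geq 3\) and
\(1 \leq w \leq d\) are fixed. Let \(V = \kk^m\), let \(K\) be any extension of
\(\kk\), and let
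\[
f = h + g \in K[y_1,\ldots,y_m]
\]
have width at most \(w\), where \(h\) is a form of degree \(d\) with
coefficients in \(\kk\) and \(\deg g < d\). Vector spaces over \(\kk\) are also
viewed as affine spaces over \(K\), and \(X \coloneqq \VV(f) \subset V\).

\para{Moving along lines}\label{lines}
Write \(D\) for differentiation in the direction of a vector \(z\). At a point
\(y\) where \(Df = 1\) and \(D^af = 0\) for \(a \geq 2\), one has
\(f(y+tz) = f(y) + t\). The line \(y + tz\) is then a penultimate tangent, in
the sense of \cite{Cheng}, to the closure of \(X\) at a point at infinity, and
its residual point of intersection is \(y - f(y)z\).

The following form of this remark allows for several equations and a varying
direction. Let \(Z\) be a vector space and \(z \colon Z \to V\) a linear map,
and let \(D\) be the derivation of \(K[V \times Z]\) which differentiates along
\(V\) in the direction \(z\). Suppose that an ideal \(I\) and a function \(E\)
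satisfy
\[
D(I) \subseteq I \quad\text{and}\quad DE - 1 \in I.
\]
By Taylor's formula, \(G(y + tz) \in I[t]\) for each \(G \in I\), and
\(E(y+tz) \equiv E + t\) modulo \(I[t]\). Hence \(y \mapsto y - Ez\) defines a
morphism \(\VV(I) \to \VV(I,E)\) over \(Z\) which is the identity on
\(\VV(I,E)\).

\para{The list of equations}\label{list}
The equations of the first stage are indexed by monomials \(\alpha\) in symbols
\(z_1,z_2,\ldots\). Write \(|\alpha|\) for the degree, and call \(\alpha\)
\emph{active} if \(|\alpha| \leq d-2\) and its width is less than \(w\). Start
with \(A_0 \coloneqq \{1\}\). Given \(A_{b-1}\), let \(C_b\) be its set of active
monomials. If \(C_b\) is empty, stop. Otherwise choose \(\alpha_b \in C_b\) of
least width and put
\[
A_b \coloneqq (A_{b-1} \setminus \{\alpha_b\}) \cup
\{\alpha z_b^a : \alpha \in C_b,\; 1 \leq a \leq d-1-|\alpha|\}.
\]
Each new monomial is wider than \(\alpha_b\). So the widths of the \(\alpha_b\)
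are nondecreasing, each width occurs finitely often, and the process ends with
some \(A_N\). Every monomial in \(A_N\) has degree \(d-1\) or width \(w\). Those
of width \(w\) are the \(\alpha z_b^a\) with \(1 \leq a \leq d-1-|\alpha|\) and
\(\alpha\) in
\[
C_b' \coloneqq \{\alpha \in C_b : \alpha \text{ has width } w-1\}.
\]
Set \(\epsilon(\beta) \coloneqq 1\) if \(\beta = \alpha_bz_b\) for some \(b\),
and \(\epsilon(\beta) \coloneqq 0\) for all other monomials \(\beta\).

\para{Directions}\label{directions}
For \(1 \leq b \leq N\), let \(\Lambda_b\) be a set with
\((\#C_b' + 1)^{d-2}\) elements, and let \(\Lambda\) be their disjoint union.
Suppose given a partition of the variables indexed by \(\Lambda\), with
corresponding decomposition \(V = \bigoplus_\lambda V_\lambda\), together with
linear maps \(P_\lambda \to V_\lambda\) such that \(h\) vanishes on the image
of \(Z \coloneqq \bigoplus_\lambda P_\lambda\). Let
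\(z_\lambda \colon Z \to V_\lambda\) be the induced maps and \(D_\lambda\) the
associated commuting derivations of \(K[V \times Z]\). Interpret the symbols of
\parref{list} by
\[
z_b \coloneqq \sum\nolimits_{\lambda \in \Lambda_b} z_\lambda, \qquad
D_b \coloneqq \sum\nolimits_{\lambda \in \Lambda_b} D_\lambda, \qquad
D^\alpha \coloneqq \alpha(D_1,\ldots,D_N).
\]
The construction uses two properties of \(f\):
\begin{enumerate}
\item[(D)] any product of \(d\) of the \(D_\lambda\) annihilates \(f\);
\item[(W)] any product of \(w+1\) of the \(D_\lambda\) with distinct indices
annihilates \(f\).
\end{enumerate}
The first holds because \(\deg g < d\) and the polarization of \(h\) vanishes
on the image of \(Z\). The second holds because a monomial of \(f\) involves at
most \(w\) of the summands \(V_\lambda\). Put
\[
I_b \coloneqq (D^\beta f - \epsilon(\beta) : \beta \in A_b)
\quad\text{and}\quad
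Y_b \coloneqq \VV(I_b) \subseteq V \times Z,
\]
so that \(Y_0 = X \times Z\). The first stage is the following.

\begin{Proposition}\label{first-stage}
There is a morphism \(Y_N \to Y_0\) over \(Z\) which is the identity on
\(Y_0 \cap \cdots \cap Y_N\).
\end{Proposition}

\begin{proof}
First, \(D_b(I_b) \subseteq I_b\). Indeed, let \(\beta \in A_b\). If
\(\beta z_b\) has degree \(d\) or width \(w+1\), then \(D_bD^\beta f = 0\) by
(D) or (W). Otherwise \(\beta z_b \in A_b\), and \(\epsilon(\beta z_b) = 0\)
because \(\beta \neq \alpha_b\), so \(D_bD^\beta f\) is a generator of \(I_b\).
Next, \(E \coloneqq D^{\alpha_b}f - \epsilon(\alpha_b)\) satisfies
\(D_bE - 1 \in I_b\), and \(E \in I_{b-1} \subseteq (I_b,E)\). So
\parref{lines} gives a morphism \(Y_b \to Y_{b-1}\) which is the identity on
\(Y_b \cap Y_{b-1}\). Compose these.
\end{proof}

\para{Translating polynomials}\label{translating}
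The second stage rests on a statement about polynomials in one variable. Given
integers \(e_1,\ldots,e_c \geq 0\), let
\[
Q \coloneqq \kk[t]_{\leq e_1} \oplus \cdots \oplus \kk[t]_{\leq e_c}.
\]
The coefficient of \(t^{e_i - j}\) in the \(i\)-th component of an element of
\(Q\) is said to have \emph{depth} \(j\). For a finite family
\(q^\circ = (q^\circ_\lambda)\) of elements of \(Q\), let \(H(q^\circ)\) be the
affine space of families \((q_\lambda)\) such that \(q_\lambda\) and
\(q_\lambda^\circ\) have the same coefficients of depth \(0\) for every
\(\lambda\).

\begin{Lemma}\label{prouhet}
For each \(j \geq 0\) and \(\kappa \in Q\), there are a family \(q^\circ\) of
\((c+1)^j\) elements of \(Q\) with sum \(\kappa\), and polynomial functions
\(\tau_\lambda\) on \(H(q^\circ)\) vanishing at \(q^\circ\), such that
\[
\sum\nolimits_\lambda q_\lambda(t + \tau_\lambda(q))
\]
agrees with \(\kappa\) in depths \(0,\ldots,j\) for all \(q \in H(q^\circ)\).
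\end{Lemma}

\begin{proof}
For \(j = 0\), take the single element \(\kappa\) and \(\tau = 0\). Let
\(j \geq 1\). For \(1 \leq i \leq c\) with \(e_i \geq j\), let
\(\kappa_i \in Q\) have \(i\)-th component \(t^{e_i-j+1}/(e_i-j+1)\) and all
other components zero. For \(e_i < j\) let \(\kappa_i \coloneqq 0\), and put
\(\kappa_0 \coloneqq \kappa - \kappa_1 - \cdots - \kappa_c\). Apply the case
\(j-1\) to each of \(\kappa_0,\ldots,\kappa_c\), and let \(q^\circ\) be the
union of the resulting \(c+1\) families.

Given \(q \in H(q^\circ)\), let \(r_i\) be the sum of its \(i\)-th subfamily
after the translations supplied by induction, so that \(r_i\) agrees with
\(\kappa_i\) in depths less than \(j\). Suppose \(i \geq 1\) and
\(e_i \geq j\). The \(k\)-th component of \(r_i - \kappa_i\) has degree at most
\(e_k - j\), so translation does not change its coefficients of depth at most
\(j\). Therefore, in depths at most \(j\), the difference \(r_i(t+s) - r_i(t)\)
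consists of the single term \(st^{e_i-j}\) in component \(i\). Translate all
members of the \(i\)-th subfamily further by \(s_i\), the coefficient of depth
\(j\) in component \(i\) of \(\kappa - r_0 - \cdots - r_c\). Once this is done
for all such \(i\), the total sum agrees with \(\kappa\) in depths
\(0,\ldots,j\). Each \(s_i\) is polynomial in \(q\), and vanishes at \(q^\circ\)
because there \(r_k = \kappa_k\) for all \(k\).
\end{proof}

\para{The separated equations}\label{separated}
Fix \(b\). For \(\alpha \in C_b'\) and \(\lambda \in \Lambda_b\), consider
\[
q_{\lambda,\alpha}(t) \coloneqq (D^\alpha D_\lambda f)(y + tz_\lambda)
= \sum\nolimits_{a \geq 1} D^\alpha D_\lambda^a f \cdot \frac{t^{a-1}}{(a-1)!},
\]
which has degree at most \(e_\alpha \coloneqq d-2-|\alpha|\) by (D). Since
\(\alpha\) involves exactly \(w-1\) of \(z_1,\ldots,z_{b-1}\), (W) gives
\begin{equation}\label{separation}
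D_\mu D^\alpha D_\lambda f = 0
\quad\text{for all } \mu \in \Lambda_b \cup \cdots \cup \Lambda_N
\text{ with } \mu \neq \lambda.
\tag{$\star$}
\end{equation}
In particular,
\(D^\alpha D_b^af = \sum_{\lambda \in \Lambda_b} D^\alpha D_\lambda^af\). The
equations of \(Y_N\) of width \(w\) whose last symbol is \(z_b\) therefore read
\begin{equation}\label{block}
\sum\nolimits_{\lambda \in \Lambda_b} q_{\lambda,\alpha}(t) = \epsilon(\alpha z_b)
\quad\text{for all } \alpha \in C_b'.
\tag{$\star\star$}
\end{equation}
Apply \parref{prouhet} with the degrees \((e_\alpha)_{\alpha \in C_b'}\), with
\(j = d-2\), and with \(\kappa\) the tuple of constants
\(\epsilon(\alpha z_b)\). This gives polynomials \(q^\circ_{\lambda,\alpha}\)
satisfying \eqref{block} and functions \(\tau_\lambda\), indexed by
\(\lambda \in \Lambda_b\).

Let \(\cD\) be the following set of formal operators \(\Delta\), each with an
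order \(|\Delta| \coloneqq |\alpha| + a\) and a prescribed value
\(v(\Delta) \in \kk\). In both cases \(1 \leq b \leq N\) and
\(1 \leq a \leq d-1-|\alpha|\).
\begin{enumerate}
\item[(i)] \(\Delta = D^\alpha D_b^a\) for \(\alpha \in C_b \setminus C_b'\),
with \(v(\Delta) \coloneqq \epsilon(\alpha z_b^a)\).
\item[(ii)] \(\Delta = D^\alpha D_\lambda^a\) for \(\alpha \in C_b'\) and
\(\lambda \in \Lambda_b\), with \(v(\Delta)\) the \((a-1)\)-st derivative of
\(q^\circ_{\lambda,\alpha}\) at \(0\).
\end{enumerate}
Define closed subschemes \(T \subseteq L \subseteq V \times Z\) by
\[
L \coloneqq \VV(\Delta f - v(\Delta) : \Delta \in \cD,\; |\Delta| = d-1),
\qquad
T \coloneqq \VV(f,\; \Delta f - v(\Delta) : \Delta \in \cD).
\]
The equations of \(L\) have degree at most \(1\) in \(y\).

\begin{Proposition}\label{both-stages}
There is a morphism \(\rho \colon L \to X \times Z\) over \(Z\) which is the
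identity on \(T\).
\end{Proposition}

\begin{proof}
On \(L\), the coefficients of depth \(0\) of the \(q_{\lambda,\alpha}\) are
those of the \(q^\circ_{\lambda,\alpha}\). So for each \(b\), the functions
\(\tau_\lambda\) may be evaluated on the family
\(q = (q_{\lambda,\alpha})_{\lambda \in \Lambda_b}\), and
\[
\rho_b \colon y \longmapsto
y + \sum\nolimits_{\lambda \in \Lambda_b} \tau_\lambda(q)\,z_\lambda
\]
is a morphism on \(L\). It maps \(L\) to itself by (D). By \eqref{separation},
it replaces \(q_{\lambda,\alpha}(t)\) by
\(q_{\lambda,\alpha}(t + \tau_\lambda(q))\) for \(\lambda \in \Lambda_b\), so its
image satisfies \eqref{block} for \(b\). By \eqref{separation} for the indices
\(b' < b\), it leaves \(q_{\lambda,\alpha}\) unchanged for
\(\lambda \in \Lambda_{b'}\). The image of
\(\rho_N \circ \cdots \circ \rho_1\) thus satisfies all equations of \(Y_N\) of
width \(w\). The other equations of \(Y_N\) come from operators of type (i) and
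order \(d-1\), so hold on all of \(L\). This gives a morphism \(L \to Y_N\). It
is the identity on \(T\), where \(q = q^\circ\).

Each monomial in \(A_0 \cup \cdots \cup A_N\) is either \(1\), or indexes an
operator of type (i), or indexes one of the equations in \eqref{block}. Hence
\(T \subseteq Y_0 \cap \cdots \cap Y_N\), and composing with
\parref{first-stage} gives \(\rho\).
\end{proof}

\begin{Proposition}\label{criterion}
Suppose that \(X\) is geometrically integral, and that \(T\) has a geometric
point \((x,p)\) such that:
\begin{enumerate}
\item[(a)] the functions \(\Delta f(x,-)\) on \(Z\), for \(\Delta \in \cD\),
have independent differentials at \(p\);
\item[(b)] the linear forms \(\Delta h(-,p)\) on \(V\), for \(|\Delta| = d-1\),
are independent.
\end{enumerate}
Then \(X\) is unirational over \(K\).
\end{Proposition}

\begin{proof}
Let \(Z^\circ \subseteq Z\) be the open set on which (b) holds. The forms in (b)
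are the linear parts of the equations of \(L\), so the part \(L^\circ\) of \(L\)
over \(Z^\circ\) is a Zariski locally trivial bundle of affine spaces, and is
a rational variety over \(K\). By (a), the morphism
\(V \times Z \to V \times \AAA^{\cD}\) with components \(y\) and the
\(\Delta f\) is smooth at \((x,p)\). Its base change to \(X \times \{v\}\) is the
projection \(T \to X\), so the image of \(T \cap L^\circ\) is dense in \(X\). By
\parref{both-stages}, this image lies in that of
\(L^\circ \xrightarrow{\rho} X \times Z \to X\), which is therefore dominant.
\end{proof}

\section{Dimension bounds}\label{section-bounds}
This section verifies the hypotheses of \parref{criterion} when \(h\) is general
and \(m \geq m(d,w)\). The conclusion is \parref{affine}. The first step is to
measure the list of \parref{list}.

\begin{Lemma}\label{count}
Let \(M \coloneqq d^{2^{w-1}}\). Then \(\#C_b \leq N \leq M/(d-1)\) and
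\(\#\Lambda \leq M^{d-1}\).
\end{Lemma}

\begin{proof}
For \(0 \leq j < w\), let \(n_j\) be the number of \(\alpha_b\) of width \(j\),
and let \(F_j(s)\) count by width the active monomials present once all steps
of width less than \(j\) are complete. Then \(F_0 = 1\), the polynomial \(F_j\)
is divisible by \(s^j\), and its coefficient of \(s^j\) is \(n_j\).
Coefficientwise,
\[
F_{j+1}(s) \leq F_j(s)\,(1 + (d-1)s)^{n_j}.
\]
Suppose that the coefficient of \(s^{j+i}\) in \(F_j\) is at most \(B^{i+1}\)
for all \(i \geq 0\), where \(B \geq 1\). Then \(n_j \leq B\), and the
coefficient of \(s^{j+1+i}\) in \(F_{j+1}\) is at most
\[
\sum\nolimits_{l=0}^{i+1} B^{i+2-l}\big((d-1)B\big)^l
\leq B^{i+2}d^{i+1} \leq (dB^2)^{i+1}.
\]
Starting from \(B = 1\), induction gives \(n_j \leq d^{2^j-1}\), whence
\(N \leq M(d^{-1} + d^{-2} + \cdots) = M/(d-1)\). Every active monomial is
eventually chosen as some \(\alpha_{b}\), so \(\#C_b \leq N\). Finally,
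\(\#\Lambda \leq N(N+1)^{d-2} \leq M^{d-1}\).
\end{proof}

\para{A model form}\label{model}
Choose an element \(\lambda_b \in \Lambda_b\) for each \(b\). For
\(\Delta \in \cD\), put \(\lambda(\Delta) \coloneqq \lambda_b\) if
\(\Delta = D^\alpha D_b^a\) has type (i), and
\(\lambda(\Delta) \coloneqq \lambda\) if \(\Delta = D^\alpha D_\lambda^a\) has
type (ii). Let \(U_\lambda\) be the vector space with the following
coordinates: \(\xi_\lambda\) and \(s_\lambda\); one coordinate \(u_\Delta\) for
each \(\Delta\) with \(\lambda(\Delta) = \lambda\); and one more coordinate
\(\eta_\Delta\) for each such \(\Delta\) of order \(d-1\). Each
\(\alpha \in C_b\) accounts for at most \(d\) of these, so
\(\dim U_\lambda \leq 2 + dN\). On \(U \coloneqq \bigoplus_\lambda U_\lambda\),
define
\[
\sigma_\Delta \coloneqq
s_{\lambda(\Delta)}^{a-1}\,\alpha(s_{\lambda_1},\ldots,s_{\lambda_N}),
\qquad
h_0 \coloneqq
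\sum_{\Delta \in \cD} u_\Delta\,\sigma_\Delta\,\xi_{\lambda(\Delta)}^{d-|\Delta|}
+ \sum_{|\Delta| = d-1} \eta_\Delta\,s_{\lambda(\Delta)}\,\sigma_\Delta.
\]
Let \(S\) be the space of forms of degree \(d\) on \(U\) whose monomials each
involve at most \(w\) of the summands \(U_\lambda\). Then \(h_0 \in S\), because
active monomials have width less than \(w\). A linear map
\(\varphi \colon U \to V\) is \emph{graded} if
\(\varphi(U_\lambda) \subseteq V_\lambda\) for all \(\lambda\). Pullback along a
graded map sends forms of degree \(d\) and width at most \(w\) into \(S\).

\begin{Proposition}\label{model-suffices}
If \(h\) is irreducible and \(\varphi^*h = h_0\) for some partition of the
variables and some graded map \(\varphi\), then \(X = \VV(h+g)\) is unirational
over \(K\).
\end{Proposition}

\begin{proof}
Let \(P_\lambda \subset U_\lambda\) be the subspace on which \(\xi_\lambda\) and
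the \(\eta_\Delta\) vanish, mapping to \(V_\lambda\) by \(\varphi\). As
\(|\Delta| < d\), the form \(h_0\) vanishes on \(Z = \bigoplus P_\lambda\), as
required in \parref{directions}.

\textbf{Step 1.} Suppose that \(g = 0\). Let \(\bar x \in U\) be the point with
all \(\xi_\lambda = 1\) and all other coordinates zero, and let
\(x \coloneqq \varphi(\bar x)\). Then \(h(x) = 0\), and for
\(p = (p_\lambda) \in Z\),
\[
h_0\Big(\bar x + \sum\nolimits_\lambda t_\lambda p_\lambda\Big)
= \sum\nolimits_{\Delta \in \cD} (u_\Delta\sigma_\Delta)(p)\,t^\Delta
\quad\text{where}\quad
t^\Delta \coloneqq t_{\lambda(\Delta)}^a\,\alpha(t_{\lambda_1},\ldots,t_{\lambda_N}).
\]
On this expression \(D_\lambda\) acts as \(\partial/\partial t_\lambda\). For
\(\Delta,\Delta' \in \cD\), the constant term of \(\Delta'(t^\Delta)\) is nonzero
exactly when \(\Delta' = \Delta\). Indeed, if it is nonzero, then comparing
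degrees in each group of variables \((t_\lambda)_{\lambda \in \Lambda_{b'}}\)
shows that the two operators have the same monomial \(\alpha z_b^a\). They then
have the same \(b\), \(\alpha\), \(a\), and type, and in type (ii) they must also
have the same \(\lambda\). Thus
\[
\Delta h(x,p) = c_\Delta\,(u_\Delta\sigma_\Delta)(p)
\]
for positive integers \(c_\Delta\). At the point \(p\) with all
\(s_\lambda = 1\) and \(u_\Delta = v(\Delta)/c_\Delta\), it follows that
\((x,p) \in T\) and that \parref{criterion}(a) holds. Moreover,
\(\partial h_0/\partial\eta_\Delta = s_{\lambda(\Delta)}\sigma_\Delta\) takes the
value \(t^\Delta\) at \(\sum t_\lambda p_\lambda\). So, for operators of order
\(d-1\), the coordinate \(\eta_\Delta\) occurs in the linear form
\(\Delta'h_0(-,p) = \varphi^*(\Delta'h(-,p))\) exactly when
\(\Delta' = \Delta\). This gives \parref{criterion}(b).

\textbf{Step 2.} For arbitrary \(g\), consider the polynomials
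\(f_\theta(y) \coloneqq \theta^df(y/\theta)\), with \(f_0 = h\). Each has width
at most \(w\) and leading form \(h\), so is geometrically irreducible. Let
\(\mathcal{X} \subset \AAA^1 \times V\) and
\(\mathcal{T} \subset \AAA^1 \times V \times Z\) be the families over
\(\AAA^1_\theta\) of the schemes \(X\) and \(T\) attached to \(f_\theta\). The
variety \(\mathcal{X}\) is geometrically integral, as it is defined by the
homogenization of \(f\). Conditions (a) and (b) of \parref{criterion} define an
open subset \(\mathcal{T}^\circ \subseteq \mathcal{T}\), which contains
\((0,x,p)\) by Step 1. By (a), the projection
\(\mathcal{T}^\circ \to \mathcal{X}\) is smooth, so its image is open and dense.
Therefore \(\mathcal{T}^\circ\) meets the fibre over some
\(\theta \in \kk^\times\), and \parref{criterion} shows that \(\VV(f_\theta)\) is
unirational over \(K\). Rescaling identifies \(\VV(f_\theta)\) with \(X\).
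\end{proof}

Let \(W\) be the space of forms on \(V\) of degree \(d\) and width at most \(w\).
A general member of \(W\) restricts to the model as soon as there are enough
variables:

\begin{Lemma}\label{restriction}
If \(m \geq 2w\dim S\), then for a suitable partition of the variables, every
\(h\) in a dense open subset of \(W\) satisfies \(\varphi^*h = h_0\) for some
graded map \(\varphi\).
\end{Lemma}

\begin{proof}
The space \(S\) is the direct sum of the spaces
\(\Sym^{a_1}U_{\mu_1}^\vee \otimes \cdots \otimes \Sym^{a_j}U_{\mu_j}^\vee\),
where \(j \leq w\), the indices \(\mu_i \in \Lambda\) are distinct, and the
\(a_i \geq 1\) have sum \(d\). Since powers of linear forms span symmetric
powers, \(S\) has a basis \(\pi_1,\ldots,\pi_R\) of products
\(\ell_1^{a_1}\cdots\ell_j^{a_j}\) with \(\ell_i \in U_{\mu_i}^\vee\). For each
\(\pi_r\), choose two monomials \(\nu_r\) and \(\nu_r'\) on \(V\) with the
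exponents \((a_1,\ldots,a_j)\) of \(\pi_r\), in such a way that all \(2R\)
monomials have disjoint sets of variables. This needs at most \(2wR\) variables.
Assign the \(i\)-th variable of \(\nu_r\) and of \(\nu_r'\) to \(V_{\mu_i}\), and
assign unused variables arbitrarily.

Put \(h_1 \coloneqq \sum_r(\nu_r + \nu_r') \in W\) and write
\(h_0 = \sum_r \gamma_r\pi_r\). As \(\kk\) is algebraically closed, there is a
graded map \(\varphi_1\) with \(\varphi_1^*\nu_r = \pi_r\) and
\(\varphi_1^*\nu_r' = (\gamma_r-1)\pi_r\), so that \(\varphi_1^*h_1 = h_0\).
Rescaling the pullback of the first variable of \(\nu_r\) moves
\(\varphi^*h_1\) with velocity \(a_1\pi_r\). These vectors span \(S\), so
\[
W \times \prod\nolimits_\lambda \Hom(U_\lambda,V_\lambda) \to W \times S \colon
(h,\varphi) \mapsto (h,\varphi^*h)
\]
is smooth at \((h_1,\varphi_1)\). Its image contains an open neighbourhood of
\((h_1,h_0)\), and hence a dense open subset of \(W \times \{h_0\}\).
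\end{proof}

\begin{Theorem}\label{affine}
Let \(m \geq m(d,w)\). There is a dense open subset \(W^\circ \subseteq W\),
consisting of irreducible forms, with the following property. For every
\(h \in W^\circ(\kk)\), every extension \(K\) of \(\kk\), and every
\(g \in K[y_1,\ldots,y_m]\) of degree less than \(d\) and width at most \(w\),
the hypersurface \(\VV(h+g) \subset \AAA^m_K\) is unirational over \(K\).

For \(w = 1\), the conclusion holds for all \(m \geq 8^d\) and every diagonal
form \(h\) with coefficients in \(\kk^\times\).
\end{Theorem}

\begin{proof}
A general member of \(W\) is irreducible, since \(W\) contains the Fermat form.
By \parref{model-suffices} and \parref{restriction}, it remains to bound
\(2w\dim S\). With \(M = d^{2^{w-1}} \geq 3w\), \parref{count} gives
\(\dim U_\lambda \leq 2 + dN \leq 3M\). So any \(w\) of the \(U_\lambda\) have at
most \(M^2\) coordinates in total, and
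\[
2w\dim S \leq 2w\,(\#\Lambda)^w\,(M^2)^d
\leq M^{w}\,M^{w(d-1)}\,M^{2d} = M^{(w+2)d} = m(d,w).
\]
When \(w = 1\), one has \(N = 1\), \(C_1' = \{1\}\), \(\#\Lambda = 2^{d-2}\), and
\(\dim U_\lambda = d+2\), so that
\(2\dim S = 2^{d-1}\binom{2d+1}{d} \leq 8^d\). Rescaling the variables carries
any diagonal form with nonzero coefficients into \(W^\circ\), and preserves the
hypotheses on \(g\).
\end{proof}

\begin{Corollary}\label{projective}
Let \(n \geq m \coloneqq m(d,w)\), and let \(F \in \kk[x_0,\ldots,x_n]\) be a
form of degree \(d\) whose monomials each involve at most \(w\) of
\(x_1,\ldots,x_m\). If the form \(h\) obtained by setting the other variables to
zero lies in \(W^\circ\), then \(\VV(F) \subset \PP^n\) is unirational.
\end{Corollary}

\begin{proof}
The form \(F\) is irreducible because \(h\) is. Let \(K\) be the field of
rational functions in the variables other than \(x_1,\ldots,x_m\). Over \(K\),
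one has \(F = h+g\) with \(g\) as in \parref{affine}. So the function field of the
affine cone over \(\VV(F)\) embeds in a purely transcendental extension of
\(K\), which is also purely transcendental over \(\kk\).
\end{proof}

A general form of width at most \(w\) satisfies these hypotheses, which proves
the Theorem of the introduction. So does a general combination of all the
monomials not divisible by \(w+1\) of \(x_1,\ldots,x_m\), and this defines a
smooth hypersurface since the Fermat form is such a combination. For \(w < d\),
the proportion of monomials of degree \(d\) left out is at most
\[
\binom{m}{w+1}\prod_{i=0}^{w}\frac{d-i}{n+d-i} \leq \Big(\frac{md}{n}\Big)^{w+1},
\]
which is at most \(n^{-w}\) once \(n \geq (md)^{w+1}\). Finally, when \(w = 1\),
smoothness can take the place of generality:

\begin{Corollary}\label{sparse}
Let \(\VV(F) \subset \PP^n\) be a smooth hypersurface of degree \(d \geq 4\).
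If there are \(2 \cdot 8^d\) variables no two of which occur in a common
monomial of \(F\), then \(\VV(F)\) is unirational. This is the case if \(F\) has
at most \(n^2/(2d^28^d)\) monomials.
\end{Corollary}

\begin{proof}
Among the given variables there is a set \(J\) of size \(8^d\) such that either
all or none of the powers \(x_i^d\), \(i \in J\), occur in \(F\). Let \(K\) be
the field of rational functions in the variables outside \(J\). In the first
case, apply \parref{affine} with \(w = 1\) over \(K\), as in the proof of
\parref{projective}. In the second,
\[
F = \sum\nolimits_{i \in J} \ell_i\,x_i^{d-1} + g,
\]
where the \(\ell_i\) are linear forms in the variables outside \(J\), and each
monomial of \(g\) has degree at least \(2\) in those variables. The \(\ell_i\)
are independent: given a nontrivial relation \(\sum a_i\ell_i = 0\), the point
with \(x_i^{d-1} = a_i\) for \(i \in J\) and all other coordinates zero would be
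singular on \(\VV(F)\). Hence the field \(K'\) obtained from \(K\) by adjoining
roots \(r_i\) with \(r_i^{d-1} = \ell_i\) is purely transcendental over \(\kk\).
In the coordinates \(y_i \coloneqq r_ix_i\) over \(K'\), the polynomial \(F\) has
width \(1\) and leading form \(\sum y_i^{d-1}\), so \parref{affine} applies in
degree \(d-1\). Again the function field of the cone over \(\VV(F)\) embeds in a
purely transcendental extension of \(\kk\).

For the last statement, let \(F\) have \(k\) monomials. Smoothness at the
coordinate points forces a monomial divisible by \(x_i^{d-1}\) for each \(i\),
so \(k \geq n+1\). Join two variables if they occur in a common monomial. The
resulting graph has at most \(kd(d-1)/2\) edges, so by Tur\'an's theorem it has
an independent set of size at least
\[
\frac{(n+1)^2}{n+1+kd(d-1)} \geq \frac{n^2}{kd^2} \geq 2 \cdot 8^d. \qedhere
\]
\end{proof}

\end{document}
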